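\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ni{\noindent}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bL{\mathbf{L}}
\def\bM{\mathbf{M}}
\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\bY{\mathbf{Y}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\oE{\overline{E}}
\def\oF{\overline{F}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\centerline{\bf Abelian maximal subgroups in multiplicative groups of division algebras}
\vskip6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.} We construct central division algebras $D$, of every degree $d\geqslant 3$, for which $D^{\times}$ has an abelian maximal subgroup, and similar examples in $\GL_m(D)$ whenever $md\geqslant 3$. This disproves the conjecture of Akbari, Mahdavi-Hezavehi and Mahmudi that a division ring with a nilpotent maximal subgroup is commutative. The examples come from a general theorem: over suitable fields, if a product of double cosets is Zariski-dense in a simply connected group, then its eighth power contains every rational point.
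\vskip5mm

\centerline{\bf 1. Introduction}
\vskip3mm

\ni{\bf 1.1.} All fields in this paper have characteristic zero. For a field $F$, we write $\oF$ for an algebraic closure, $\Gamma_F$ for the absolute Galois group and $\Br F$ for the Brauer group. Algebraic groups are denoted by bold letters. A {\it maximal subgroup} of an abstract group is one which is maximal among all its proper subgroups; no topology is involved. For a subset $S$ of a group, $S^r$ is the set of products of $r$ elements of $S$.
\vskip2mm

\ni{\bf 1.2. Admissible extensions.} Let $A$ be a central simple $F$-algebra of degree $n\geqslant 2$. Thus $A^{\times}=\GL_m(D)$ for a central division algebra $D$ of degree $d$, with $md=n$. Let $K\supset F$ be a subfield of $A$ with $[K:F]=n$. There are two evident ways to enlarge $K^{\times}$ inside $A^{\times}$. If $L$ is a field strictly between $F$ and $K$, we can pass to the centralizer of $L$. If $K/F$ is Galois, we can pass to the normalizer of $K$.

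We will call a finite extension $K/F$ {\it admissible} if it is not Galois and no field lies strictly between $F$ and $K$. Such an extension has degree at least $3$. It has no nontrivial automorphism, and $\Gamma_F$ acts primitively on the set of $F$-embeddings of $K$ in $\oF$. A non-normal cubic extension is an example.
\vskip2mm

\ni{\bf 1.3. Brauer-closed fields.} For a geometrically integral $F$-variety $X$, let $\Br(X/F)$ be the kernel of $\Br F\to\Br F(X)$. If $X$ is smooth and has an $F$-point, this kernel is trivial. We will say that $F$ is {\it Brauer-closed} if the converse holds, that is, if every smooth geometrically integral $F$-variety $X$ with $\Br(X/F)=0$ has an $F$-point. Every field has a regular Brauer-closed extension in which none of its nonzero Brauer classes dies (Lemma 3).
\vskip2mm

We can now state our two results.
\vskip2mm

\ni{\bf Theorem A.} {\em Let $F$ be Brauer-closed, $\bG$ a simply connected absolutely almost simple $F$-group, and $G=\bG(F)$. Let $\bY$ be a connected affine $F$-group and $\varphi:\bY\to\bG$ a dominant morphism of $F$-varieties. Then every element of $G$ is a product of eight elements of $\varphi(\bY(F))$. Moreover:
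\begin{enumerate}
\item A Zariski-dense subgroup of $G$ which contains $\bM(F)$, for some nontrivial connected closed $F$-subgroup $\bM$, equals $G$.
\item Every proper normal subgroup of $G$ is central.
\end{enumerate}}

\ni{\bf Theorem B.} {\em Let $F$ be Brauer-closed and $A$ a central simple $F$-algebra of degree $n\geqslant 2$. The nilpotent maximal subgroups of $A^{\times}$ are precisely the groups $K^{\times}$, where $K\subset A$ is an admissible extension of $F$ of degree $n$. For such a $K$ and any $x\in A^{\times}-K^{\times}$,
$$A^{\times}=(K^{\times}xK^{\times}x^{-1})^{8n^2}.$$

There is a countable Brauer-closed field $F$ with the following property. For all positive integers $m,d$ with $md\geqslant 3$, there exists a central division $F$-algebra $D$ of degree $d$ such that $\GL_m(D)$ has an abelian maximal subgroup.}
\vskip2mm

The bound $md\geqslant 3$ cannot be lowered; see Proposition 5. To read Theorem A as a statement about double cosets, let $\bM$ be a connected closed $F$-subgroup, $M=\bM(F)$ and $x\in G$. If $(\bM x\bM)^r$ is Zariski-dense in $\bG$, then $G=(MxM)^{8r}$.
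\vskip2mm

Akbari, Mahdavi-Hezavehi and Mahmudi conjectured in [2] that a division ring whose multiplicative group has a nilpotent maximal subgroup is commutative. The analogous statement for solvable subgroups was refuted in [1], using the subgroup $\mathbb{C}^{\times}\cup\mathbb{C}^{\times}j$ of the real quaternions. It was conjectured there that $\GL_m(D)$ has no solvable maximal subgroup if $m\geqslant 2$ and $D$ is noncommutative. Ebrahimian [6] proved that a nilpotent maximal subgroup of $\GL_m(D)$, with $D$ infinite, is abelian. Dorbidi, Fallah-Moghaddam and Mahdavi-Hezavehi [5] proved the second conjecture for non-abelian subgroups. The survey [11] describes this circle of problems. Both conjectures were thus reduced to the abelian case, which to our knowledge has remained open. Theorem B disproves the first (take $m=1$, $d\geqslant 3$) and the second (take $m,d\geqslant 2$).
\vskip1mm

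Dense double cosets also appear in Prasad's work [16] on Tits systems. He studies an abstract subgroup by comparing its double cosets with those of its Zariski-closure. Finitely many abstract double cosets produce a dense algebraic one, and this is impossible for a subgroup of the centralizer of a noncentral element (see also [9]). It follows, for instance, that $K^{\times}$ always has infinitely many double cosets in $A^{\times}$. We consider {\it products} of double cosets, which are what maximality is about. Passing to the Zariski-closure isolates the possible nilpotent maximal subgroups, and shows that for them a product of double cosets is dense (Propositions 5 and 6). The new step is Theorem A, which leads from density back to the abstract group.
\vskip1mm

Two further ideas are borrowed. Towers of function fields which preserve a division algebra were introduced by Merkurjev [15]. Proposition 1 follows the treatment of products of word maps by Larsen, Shalev and Tiep [14]; Glazer and Hendel [8] study more generally how fibres improve when morphisms to a group are multiplied. What we have to add is control of the Brauer kernel of {\it every} fibre (Proposition 4).
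\vskip1mm

Theorem A is proved in \S4. Our main result, Theorem B, is proved in \S5, except for the construction of the examples, which is given in \S6.
\vskip2mm

\ni{\it Remark 1.} Some hypothesis on $F$ is needed in Theorem B. Suppose that $F=\QQ$ and that a prime $\ell$ is inert in $K$. Then $(K\otimes\QQ_{\ell})^{\times}/\QQ_{\ell}^{\times}$ is a proper compact subgroup of the totally disconnected group $(A\otimes\QQ_{\ell})^{\times}/\QQ_{\ell}^{\times}$, so it lies in a proper open subgroup. The inverse image of the latter in $A^{\times}$ lies strictly between $K^{\times}$ and $A^{\times}$.
\vskip1mm

\ni{\it Remark 2.} Theorem A fails for groups which are not simply connected. The isogeny $\SL_2\to\mathrm{PGL}_2$ is dominant, but on $F$-points its cokernel is $F^{\times}/F^{\times 2}$. This is nontrivial whenever $F$ is regular over $\QQ$.
\vskip5mm

\centerline{\bf 2. Preliminaries}
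\vskip3mm

\ni{\bf 2.1.} We will use the following standard facts. Here $Z$ is a smooth geometrically integral variety over a field $E$. For (a)--(c), see [4], Chapters 1, 3 and 5.
\vskip1mm

(a) The map $\Br Z\to\Br E(Z)$ is injective. Its image consists of the classes whose residue in $H^1(\kappa(z),\QQ/\ZZ)$ vanishes at every point $z$ of codimension one. In particular, $\Br(Z/E)=0$ if $Z(E)\neq\emptyset$.
\vskip1mm

(b) In an extension of discrete valuation rings of ramification index one, taking residues commutes with restriction.
\vskip1mm

(c) If $Z$ is projective, then $\Br(Z/E)$ is the image of a homomorphism $\delta_Z:\Pic(Z_{\oE})^{\Gamma_E}\to\Br E$. This homomorphism is compatible with pull-back along morphisms of such varieties.
\vskip1mm

(d) Let $\bG$ be a simply connected semi-simple $E$-group. Then $\bG_{\oE}$ has no nontrivial connected finite \'etale cover, and $\Br\bG=\Br E$. The last equality follows from the Hochschild--Serre spectral sequence, since $\bG_{\oE}$ has only constant units, trivial Picard group and trivial Brauer group ([12]; see also [7]).
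\vskip2mm

\ni{\bf 2.2.} We say that $Z$ has {\it irregularity zero} if every rational map from $Z_{\oE}$ to an abelian variety is constant. Equivalently, $H^1(Z^c,\mathcal{O})=0$ for a smooth projective model $Z^c$ of $Z$.
\vskip2mm

\ni{\bf Lemma 1.} {\em Let $Z_1$ and $Z_2$ be smooth geometrically integral $E$-varieties with $\Br(Z_1/E)=\Br(Z_2/E)=0$. If $Z_1$ has irregularity zero, then $\Br(Z_1\times Z_2/E)=0$.}
\vskip2mm

\ni{\it Proof.} All the conditions are birational, so we may assume that $Z_1$ and $Z_2$ are projective. As $H^1(Z_1,\mathcal{O})=0$, the two projections induce an isomorphism of $\Gamma_E$-modules
$$\Pic(Z_{1,\oE})\oplus\Pic(Z_{2,\oE})\simeq\Pic((Z_1\times Z_2)_{\oE})$$
([10], Ch.\,III, Ex.\,12.6). By 2.1(c), the image of $\delta_{Z_1\times Z_2}$ is the sum of the images of $\delta_{Z_1}$ and $\delta_{Z_2}$, and these are zero. \hfill$\square$
\vskip2mm

\ni{\bf Lemma 2.} {\em Let $S$, $V_1$, $V_2$ be smooth rational varieties over an algebraically closed field $C$, and let $E=C(S)$. Let $V_i\to S$ be dominant morphisms whose generic fibres $Z_i$ are geometrically integral over $E$. Then a smooth $C$-variety with function field $E(Z_1\times Z_2)$ has irregularity zero.}
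\vskip2mm

\ni{\it Proof.} Let $B$ be an abelian variety over $C$. A rational map to $B$ from such a variety is the same as an $E$-rational map $f$ from $Z_1\times Z_2$ to $B_E$. Since $Z_1\times Z_2$ is smooth, $f$ is a morphism, and over $\oE$ it has the form $f(u,v)=f_1(u)+f_2(v)$ ([13], Ch.\,II, \S1).

Let $v_1,\dots,v_e$ be the Galois conjugates of a point of $Z_2(\oE)$. The morphism
$$u\mapsto\sum_j f(u,v_j)=e\,f_1(u)+\sum_j f_2(v_j)$$
is defined over $E$. So it is a point of $B$ over $E(Z_1)=C(V_1)$. As $V_1$ is rational, this point lies in $B(C)$. Hence $ef_1$ is constant, and so is $f_1$. In the same way, $f_2$ is constant. Thus $f$ is a point of $B(E)$, and $B(E)=B(C)$ because $S$ is rational. \hfill$\square$
\vskip2mm

\ni{\bf 2.3.} Let us call a field extension $L'/L$ {\it good} if it is regular and $\Br L\to\Br L'$ is injective. A good extension of a good extension is good. So is the union of a chain of good extensions, since the Brauer group commutes with such unions.
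\vskip2mm

\ni{\bf Lemma 3.} {\em Every field $k$ has a good extension $F$ which is Brauer-closed. If $k$ is countable, then $F$ can be taken countable.}
\vskip2mm

\ni{\it Proof.} Put $k_0=k$, and suppose that $k_i$ has been defined. Well-order a set $\{X_{\nu}\}$ of representatives of the smooth geometrically integral $k_i$-varieties. Define a chain of fields by $L_0=k_i$ and
$$L_{\nu+1}=L_{\nu}(X_{\nu})\ \text{ if this extension of $L_{\nu}$ is good},\qquad L_{\nu+1}=L_{\nu}\ \text{ otherwise},$$
taking unions at limit ordinals. Let $k_{i+1}$ be the union of this chain, and $F=\bigcup_i k_i$. Then $F$ is a good extension of every field occurring in the construction, and it is countable if $k$ is.

Let $X$ be a smooth geometrically integral $F$-variety with $\Br(X/F)=0$. It comes by base change from a variety $X_{\nu}$ over some $k_i$. The composite $\Br L_{\nu}\to\Br F\to\Br F(X)$ is injective and factors through $\Br L_{\nu}(X_{\nu})$. Therefore $L_{\nu+1}=L_{\nu}(X_{\nu})$. So $X_{\nu}$ has a point over $L_{\nu+1}$, and $X$ has a point over $F$. \hfill$\square$
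\vskip2mm

\ni{\bf 2.4.} Let $\bH$ be an affine algebraic group and $S$ an irreducible constructible subset containing $1$. The closures of the sets $S^j$ are irreducible and increase with $j$. Once two consecutive ones agree, all later ones agree. So for $j\geqslant\dim\bH$ the closure of $S^j$ is stable under multiplication. It is therefore a connected closed subgroup, and it is the smallest closed subgroup containing $S$ (cf.\,[3], 2.2).
\vskip5mm

\centerline{\bf 3. Four propositions on products of dominant morphisms}
\vskip3mm

\ni{\bf 3.1. Notation.} In this section $F$ is an arbitrary field, and $\bG$, $\bY$, $\varphi$ are as in Theorem A. Both $\bG$ and $\bY$ are smooth, have an $F$-point, and are rational over $\oF$.

For morphisms $f_i:V_i\to\bG$ ($i=1,2$), define $f_1*f_2:V_1\times V_2\to\bG$ by $(v_1,v_2)\mapsto f_1(v_1)f_2(v_2)$. The fibre of $f_1*f_2$ over a point $g$ is the fibre product over $\bG$ of the two morphisms
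$$v_1\mapsto f_1(v_1)\qquad\text{and}\qquad v_2\mapsto g\,f_2(v_2)^{-1}.\eqno(*)$$
We will also use the following fact. If $X\to S$ is smooth with nonempty geometrically integral fibres, and $S$ is smooth and geometrically integral, then so is $X$.

Put $\psi=\varphi*\varphi:\bY\times\bY\to\bG$.
\vskip2mm

\ni{\bf Proposition 1.} {\em The generic fibre of $\psi$ is geometrically integral.}
\vskip2mm

\ni{\it Proof.} We may assume that $F$ is algebraically closed. We must show that $F(\bG)$ is algebraically closed in $F(\bY\times\bY)$. Let $N_{\varphi}$ and $N_{\psi}$ be the normalizations of $\bG$ in the algebraic closures of $F(\bG)$ in $F(\bY)$ and in $F(\bY\times\bY)$ respectively. They are irreducible and finite over $\bG$. As $\bY\times\bY$ is normal, $\psi$ lifts to a morphism $\widetilde{\psi}:\bY\times\bY\to N_{\psi}$. Let $O$ be a dense open subset of $\bG$ over which $N_{\varphi}$ is \'etale.

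Fix $b\in\bY(F)$, and let $\rho$ be right translation by $\varphi(b)$. The morphism $a\mapsto\widetilde{\psi}(a,b)$ from $\bY$ to $N_{\psi}$ lifts $\rho\circ\varphi$, so it is dominant. It embeds $F(N_{\psi})$ in $F(\bY)$ as a field algebraic over $F(\bG)$, hence as a subfield of $F(N_{\varphi})$. Thus the composite of $N_{\varphi}\to\bG$ with $\rho$ factors through $N_{\psi}$. A normal intermediate cover of a finite \'etale cover is \'etale. Therefore $N_{\psi}$ is \'etale over $O\varphi(b)$.

For every $g\in\bG(F)$, the open set $O^{-1}g$ meets the image of $\varphi$. So the sets $O\varphi(b)$ cover $\bG$, and $N_{\psi}\to\bG$ is \'etale. By 2.1(d), it is an isomorphism. \hfill$\square$
\vskip2mm

\ni{\bf 3.2.} By Proposition 1 and generic smoothness, there is a dense open $F$-subvariety $U$ of $\bG$ over which $\psi$ is smooth, with nonempty geometrically integral fibres. Let
$$V=\psi^{-1}(U),\qquad W=V\times V,\qquad \chi=(\psi*\psi)|_W:W\to\bG.$$
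Thus $W$ is a dense open subvariety of the direct product of four copies of $\bY$.
\vskip2mm

\ni{\bf Proposition 2.} {\em The morphism $\chi$ is smooth. Each of its geometric fibres is nonempty, integral and of irregularity zero.}
\vskip2mm

\ni{\it Proof.} The morphism $\chi$ is the composite of $\psi\times\psi:W\to U\times U$ and the multiplication $U\times U\to\bG$. Both are smooth.

Let $C$ be an algebraically closed extension of $F$ and $g\in\bG(C)$. By $(*)$, $\chi^{-1}(g)$ is the fibre product of two morphisms $V_C\to\bG_C$. They are smooth with geometrically integral fibres over $U_C$ and $gU_C^{-1}$ respectively. So $\chi^{-1}(g)$ is smooth with nonempty geometrically integral fibres over the dense open set $U_C\cap gU_C^{-1}$, and hence it is integral. Since $V_C$ and $\bG_C$ are rational, Lemma 2 shows that it has irregularity zero. \hfill$\square$
\vskip2mm

\ni{\bf Proposition 3.} {\em The homomorphism $\chi^*:\Br F(\bG)\to\Br F(W)$ is injective.}
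\vskip2mm

\ni{\it Proof.} Suppose that $\chi^*\alpha=0$. Let $g$ be a point of codimension one of $\bG$, and $w$ the generic point of $\chi^{-1}(g)$. As $\chi$ is smooth, $w$ has codimension one in $W$, and $\mathcal{O}_{\bG,g}\subset\mathcal{O}_{W,w}$ has ramification index one. As the fibre is geometrically integral, $\kappa(g)$ is algebraically closed in $\kappa(w)$. Hence
$$H^1(\kappa(g),\QQ/\ZZ)\longrightarrow H^1(\kappa(w),\QQ/\ZZ)$$
is injective, and by 2.1(b) the residue of $\alpha$ at $g$ is zero.

It follows from 2.1(a) and 2.1(d) that $\alpha\in\Br\bG=\Br F$. But $F(W)$ is the function field of a smooth variety with an $F$-point, namely a product of copies of $\bY$. So $\Br F\to\Br F(W)$ is injective, and $\alpha=0$. \hfill$\square$
\vskip2mm

\ni{\bf Proposition 4.} {\em Let $y\in\bG(F)$, and let $X$ be the fibre of $\chi*\chi$ over $y$. Then $X$ is smooth and geometrically integral, and $\Br(X/F)=0$.}
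\vskip2mm

\ni{\it Proof.} By $(*)$, $X$ is the fibre product of $\chi$ and $\chi'$, where $\chi'(w)=y\chi(w)^{-1}$. The morphism $\chi'$ is $\chi$ followed by an $F$-automorphism of the variety $\bG$. So Propositions 2 and 3 hold for $\chi'$ as well. In particular, $X\to\bG$ is smooth with nonempty geometrically integral fibres, which gives the first assertion.

Let $E=F(\bG)$, and let $Z$ and $Z'$ be the generic fibres of $\chi$ and $\chi'$. Then $F(X)=E(Z\times Z')$. By Proposition 3, $\Br(Z/E)=\Br(Z'/E)=0$. By Proposition 2, $Z$ has irregularity zero. So Lemma 1 shows that $\Br E\to\Br F(X)$ is injective. Finally, $\Br F\to\Br E$ is injective because $\bG$ has an $F$-point. \hfill$\square$
\vskip5mm

\centerline{\bf 4. Proof of Theorem A}
\vskip3mm

Let $y\in G$. As $F$ is Brauer-closed, the variety $X$ of Proposition 4 has an $F$-point. Such a point consists of eight elements $a_1,\dots,a_8$ of $\bY(F)$ with $\varphi(a_1)\cdots\varphi(a_8)=y$. This proves the first assertion.
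\vskip1mm

To prove (1), let $H$ be a Zariski-dense subgroup of $G$ containing $\bM(F)$. Choose $h_1,\dots,h_r\in H$ so that the connected closed subgroup generated by the groups $h_i\bM h_i^{-1}$ has the largest possible dimension. This subgroup contains every $H$-conjugate of $\bM$. So it is normalized by $H$, hence by $\bG$, and therefore it equals $\bG$. Let $S$ be the product of the groups $h_i\bM h_i^{-1}$. By 2.4, some power of $S$ is dense in $\bG$. We thus obtain a dominant $F$-morphism from a direct product of copies of $\bM$ to $\bG$ which takes $F$-points into $H$. By the first assertion, $H=G$.
\vskip1mm

To prove (2), let $N$ be a normal subgroup of $G$ containing a noncentral element $a$. The morphism $c(g)=gag^{-1}a^{-1}$ from $\bG$ to itself is nonconstant, and $c(G)\subseteq N$. Since $hc(g)h^{-1}=c(hg)c(h)^{-1}$, the closed subgroup generated by $c(\bG)$ is normal in $\bG$. It has positive dimension, so it is $\bG$. By 2.4, $c*\cdots*c$ is dominant when there are $\dim\bG$ factors. The first assertion now gives $N=G$. \hfill$\square$
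\vskip5mm

\centerline{\bf 5. Proof of Theorem B}
\vskip3mm

\ni{\bf 5.1.} Let $A$ be a central simple algebra of degree $n\geqslant 2$ over a field $F$. We regard $A^{\times}$ as a Zariski-dense subgroup of $\GL_1(A)$. No noncentral commutative subalgebra of $A$ is normalized by all of $A^{\times}$. Indeed, by density, its extension to $\oF$ would be a conjugation-invariant subspace of $M_n(\oF)$ containing a nonscalar matrix, and such a subspace contains all matrices of trace zero.

The next proposition is essentially known; compare [1] and [6]. We include a proof, which follows the way nilpotent subgroups are treated in \S3 of [16].
\vskip2mm

\ni{\bf Proposition 5.} {\em Let $F$ be any field and $M$ a nilpotent maximal subgroup of $A^{\times}$. Then $M=K^{\times}$ for an admissible extension $K\subset A$ of $F$ of degree $n$. In particular, $n\geqslant 3$.}
\vskip2mm

\ni{\it Proof.} The group $A^{\times}$ is not nilpotent, while $F^{\times}M$ is. So $F^{\times}\subseteq M$. The stabilizer, under left multiplication, of a nonzero proper right ideal of $A$ is Zariski-dense in a proper parabolic subgroup. It is therefore a proper subgroup of $A^{\times}$ which is not nilpotent. By maximality, $M$ stabilizes no such ideal.

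The Zariski-closure $\bM$ of $M$ is nilpotent. Its identity component is $\bS\times\bU$, with $\bS$ a torus and $\bU$ unipotent. The elements of $A$ fixed by left multiplication by $\bU$ form a nonzero right ideal stable under $M$. This ideal must be $A$, so $\bU$ is trivial. An element of $\bM$ acts on the character group of $\bS$ with finite order, and also unipotently since $\bM$ is nilpotent. So it acts trivially, and $\bS$ is central in $\bM$.

As $A^{\times}/F^{\times}$ is not cyclic, $M\neq F^{\times}$. Choose $z\in M-F^{\times}$ whose image in $M/F^{\times}$ is central. Then $M$ normalizes $F[z]$, so by 5.1 and maximality it is the full normalizer of $F[z]$. In particular, $M\supseteq K^{\times}$, where $K$ is the centralizer of $z$ in $A$. The closure of $K^{\times}$ is connected of dimension $\dim_FK\geqslant n$, and it lies in the torus $\bS$, which has dimension at most $n$. So it equals $\bS$, and $K$ is an \'etale algebra of dimension $n$. As $M$ centralizes $\bS$, we get $M=K^{\times}$.

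If $K$ had an idempotent $e\neq 0,1$, then $M$ would stabilize $eA$. So $K$ is a field. Each of the two constructions in 1.2 would give a subgroup strictly between $M$ and $A^{\times}$ (for the second, use the Skolem--Noether theorem and 5.1). Hence $K/F$ is admissible. \hfill$\square$
\vskip2mm

\ni{\bf 5.2.} From now on, $K\subset A$ is an admissible extension of $F$ of degree $n$. Let $\bG=\SL_1(A)$, a simply connected absolutely almost simple $F$-group. Let $\bT\subset\bG$ be the maximal torus of elements of norm one in $K$. We write $\Omega$ for the set of $F$-embeddings of $K$ in $\oF$.
\vskip2mm

\ni{\bf Proposition 6.} {\em For every $x\in A^{\times}-K^{\times}$, the set $(\bT\cdot x\bT x^{-1})^{n^2}$ is Zariski-dense in $\bG$.}
\vskip2mm

\ni{\it Proof.} By 2.4, the closure of this set is a connected $F$-subgroup $\bL$ of $\bG$. It contains $\bT$ and $x\bT x^{-1}$. If these two tori were equal, $x$ would normalize $K$, which is the centralizer of $\bT$ in $A$. As $K/F$ has no nontrivial automorphism, $x$ would then centralize $K$ and so lie in $K$. Thus $\bL\neq\bT$.

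Identify $A\otimes\oF$ with the algebra of matrices indexed by $\Omega$, in such a way that $K$ is diagonal. Then $\Lie(\bL)\otimes\oF$ is spanned by $\Lie(\bT)$ and certain off-diagonal matrix units $e_{\sigma\tau}$. Write $\sigma\preceq\tau$ if $\sigma=\tau$ or $e_{\sigma\tau}$ occurs. This relation is $\Gamma_F$-invariant because $\bL$ is defined over $F$. It is transitive because $[e_{\sigma\tau},e_{\tau\upsilon}]=e_{\sigma\upsilon}$ for distinct $\sigma,\tau,\upsilon$. It is not the relation of equality because $\bL\neq\bT$.

As $\Gamma_F$ is transitive on $\Omega$, the sets $\Omega_{\sigma}=\{\tau\mid\sigma\preceq\tau\}$ all have the same size. If $\sigma\preceq\tau$, then $\Omega_{\tau}\subseteq\Omega_{\sigma}$. So these two sets are equal, and $\tau\preceq\sigma$. Hence $\preceq$ is an invariant equivalence relation. Since $\Gamma_F$ acts primitively, it has only one class. Therefore $\Lie(\bL)=\Lie(\bG)$, and $\bL=\bG$. \hfill$\square$
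\vskip2mm

\ni{\bf Lemma 4.} {\em If $F$ is Brauer-closed, then the norm $N_{K/F}:K^{\times}\to F^{\times}$ is surjective.}
\vskip2mm

\ni{\it Proof.} Let $c\in F^{\times}$, and let $X$ be the variety defined by $N_{K/F}(z)=c$. Over $\oF$ it is given by $\prod_{\sigma\in\Omega}z_{\sigma}=c$, so it is isomorphic to a torus. Hence $X$ is smooth and geometrically integral, $\Pic(X_{\oF})=0$, and the Galois module $\Lambda=\oF[X]^{\times}/\oF^{\times}$ fits in an exact sequence
$$0\to\ZZ\to\ZZ[\Omega]\to\Lambda\to 0.$$
By Shapiro's lemma, $H^1(\Gamma_F,\Lambda)$ is the kernel of $H^2(\Gamma_F,\ZZ)\to H^2(\Gamma_K,\ZZ)$. This is the group of characters of $\Gamma_F$ which are trivial on $\Gamma_K$. Such a character defines a cyclic extension of $F$ inside $K$, so it is trivial by admissibility. Thus $H^1(\Gamma_F,\Lambda)=0$, and
$$\Br F=H^2(\Gamma_F,\oF^{\times})\longrightarrow H^2(\Gamma_F,\oF[X]^{\times})$$
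is injective.

As $\Pic(X_{\oF})=0$, the quotient $\oF(X)^{\times}/\oF[X]^{\times}$ is the group of divisors of $X_{\oF}$. This is a permutation module, so its $H^1$ vanishes. Hence $H^2(\Gamma_F,\oF[X]^{\times})$ injects into $H^2(\Gamma_F,\oF(X)^{\times})$, which is a subgroup of $\Br F(X)$. We conclude that $\Br(X/F)=0$, and so $X$ has an $F$-point. \hfill$\square$
\vskip2mm

\ni{\bf 5.3.} Assume now that $F$ is Brauer-closed, and let $x\in A^{\times}-K^{\times}$. Let $\bY$ be the direct product of $2n^2$ copies of $\bT$, and define $\varphi:\bY\to\bG$ by
$$\varphi(t_1,t_1',\dots,t_{n^2},t_{n^2}')=\prod_{i=1}^{n^2}t_i\,x\,t_i'\,x^{-1}.$$
By Proposition 6, $\varphi$ is dominant. So Theorem A gives
$$\bG(F)=(\bT(F)\,x\,\bT(F)\,x^{-1})^{8n^2}.$$
Let $y\in A^{\times}$. By Lemma 4 there is a $z\in K^{\times}$ with $\Nrd(z)=N_{K/F}(z)=\Nrd(y)$. Then $z^{-1}y\in\bG(F)$, and hence $y\in(K^{\times}xK^{\times}x^{-1})^{8n^2}$.

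In particular, $K^{\times}$ and any element outside it generate $A^{\times}$. So $K^{\times}$ is a maximal subgroup. Together with Proposition 5, this proves the first paragraph of Theorem B.
\vskip5mm

\centerline{\bf 6. Construction of the examples}
\vskip3mm

\ni{\bf 6.1.} By Lemma 3, there is a countable Brauer-closed field $F$ which is regular over $\QQ$ and for which $\Br\QQ\to\Br F$ is injective. We will show that it has the property stated in the second paragraph of Theorem B.

Let $n=md\geqslant 3$. Choose a number field $K_0$ of degree $n$ whose normal closure has Galois group $S_n$. By the Chebotarev density theorem, there are two distinct primes $\ell$ and $\ell'$ which are inert in $K_0$. Let $D_0$ be the central division $\QQ$-algebra with local invariants $1/d$ at $\ell$, $-1/d$ at $\ell'$, and $0$ at all other places. Its degree is $d$, and so is its order in $\Br\QQ$. The local degrees of $K_0$ at $\ell$ and $\ell'$ are divisible by $d$, so $K_0$ splits $D_0$. As $[K_0:\QQ]=md$, it follows that $K_0$ embeds in $M_m(D_0)$.
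\vskip2mm

\ni{\bf 6.2.} Put $D=D_0\otimes F$ and $K=K_0\otimes F$. The class of $D$ in $\Br F$ still has order $d$. The order of a class divides its index, and $D$ has degree $d$. So $D$ is a division algebra.

Since $F/\QQ$ is regular, $K$ is a field, and its normal closure over $F$ has Galois group $S_n$. For $n\geqslant 3$, the subgroup $S_{n-1}$ is maximal and not normal in $S_n$. So $K/F$ is admissible. By 5.3, applied to $A=M_m(D)$, the abelian group $K^{\times}$ is a maximal subgroup of $\GL_m(D)$. This completes the proof of Theorem B. \hfill$\square$
\vskip2mm

We close with three remarks.
\vskip2mm

\ni{\it Remark 3.} For the smallest example with $m=1$, take $K_0=\QQ(\sqrt[3]{2})$, $\ell=7$ and $\ell'=13$. Then $D$ has dimension $9$ over $F$, and $F(\sqrt[3]{2})^{\times}$ is a maximal subgroup of $D^{\times}$.
\vskip1mm

\ni{\it Remark 4.} Let $D$ be one of the algebras of 6.2 with $m=1$. By Theorem A(2), the group of elements of reduced norm one in $D$ is simple modulo its center. By 5.3, the image of $\bT(F)$ is an abelian maximal subgroup of this simple group. Thus the group of rational points of an anisotropic group can act primitively on an infinite set with abelian point stabilizers, although by Theorem A of [16] it cannot act doubly transitively with such stabilizers.
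\vskip1mm

\ni{\it Remark 5.} The hypothesis on the characteristic is used throughout \S\S2--3, notably in 2.1(d) and for resolution of singularities. We have not decided whether similar examples exist in positive characteristic.
\vskip5mm

\centerline{\bf References}
\vskip3mm

\ni 1. S.\,Akbari, R.\,Ebrahimian, H.\,Momenaee Kermani, A.\,Salehi Golsefidy, {\it Maximal subgroups of $\GL_n(D)$}, J.\,Algebra {\bf 259} (2003), 201--225.
\vskip1mm

\ni 2. S.\,Akbari, M.\,Mahdavi-Hezavehi, M.\,G.\,Mahmudi, {\it Maximal subgroups of $\GL_1(D)$}, J.\,Algebra {\bf 217} (1999), 422--433.
\vskip1mm

\ni 3. A.\,Borel, {\it Linear Algebraic Groups}, 2nd edition, Springer-Verlag, New York (1991).
\vskip1mm

\ni 4. J.-L.\,Colliot-Th\'el\`ene, A.\,N.\,Skorobogatov, {\it The Brauer--Grothendieck Group}, Springer, Cham (2021).
\vskip1mm

\ni 5. H.\,R.\,Dorbidi, R.\,Fallah-Moghaddam, M.\,Mahdavi-Hezavehi, {\it Soluble maximal subgroups in $\GL_n(D)$}, J.\,Algebra Appl.\,{\bf 10} (2011), 1371--1382.
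\vskip1mm

\ni 6. R.\,Ebrahimian, {\it Nilpotent maximal subgroups of $\GL_n(D)$}, J.\,Algebra {\bf 280} (2004), 244--248.
\vskip1mm

\ni 7. S.\,Gille, {\it On the Brauer group of a semisimple algebraic group}, Adv.\,Math.\,{\bf 220} (2009), 913--925.
\vskip1mm

\ni 8. I.\,Glazer, Y.\,I.\,Hendel, {\it On singularity properties of convolutions of algebraic morphisms -- the general case}, J.\,London Math.\,Soc.\,{\bf 103} (2021), 1453--1479.
\vskip1mm

\ni 9. R.\,Guralnick, G.\,Malle, P.\,H.\,Tiep, {\it Products of conjugacy classes in finite and algebraic simple groups}, Adv.\,Math.\,{\bf 234} (2013), 618--652.
\vskip1mm

\ni 10. R.\,Hartshorne, {\it Algebraic Geometry}, Springer-Verlag, New York (1977).
\vskip1mm

\ni 11. R.\,Hazrat, M.\,Mahdavi-Hezavehi, M.\,Motiee, {\it Multiplicative groups of division rings}, Math.\,Proc.\,R.\,Ir.\,Acad.\,{\bf 114A} (2014), 37--114.
\vskip1mm

\ni 12. B.\,Iversen, {\it Brauer group of a linear algebraic group}, J.\,Algebra {\bf 42} (1976), 295--301.
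\vskip1mm

\ni 13. S.\,Lang, {\it Abelian Varieties}, Interscience, New York (1959).
\vskip1mm

\ni 14. M.\,Larsen, A.\,Shalev, P.\,H.\,Tiep, {\it The probabilistic Waring problem for finite simple groups}, Ann.\,of Math.\,{\bf 190} (2019), 561--608.
\vskip1mm

\ni 15. A.\,S.\,Merkurjev, {\it Simple algebras and quadratic forms}, Math.\,USSR-Izv.\,{\bf 38} (1992), 215--221.
\vskip1mm

\ni 16. G.\,Prasad, {\it Weakly-split spherical Tits systems in quasi-reductive groups}, arXiv preprint (2011).

\end{document}
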